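\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{crit}{Pick criterion}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bN}{\mathbf{N}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Arg}{Arg}

\title{On Hausdorff moments and the signs of hypergeometric mirror maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The canonical coordinate of a hypergeometric equation with maximally unipotent
monodromy and parameters in $(0,1)$ is shown to be a Pick function. Its Taylor
coefficients are therefore the moments of a probability measure on a compact
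interval, as Krattenthaler and Rivoal conjectured in 2011. The same authors
conjectured the sign of every Taylor coefficient of the inverse function, the
mirror map. We prove that conjecture for all equations of order at least $8$ and
of order at most $3$. The finitely many equations of order $4$ to $7$ in their
family are not covered by this second result.
\end{abstract}

\section{Introduction}

Given real numbers $a_1,\dots,a_n\in(0,1)$, put
\[
c_k=\prod_{i=1}^n\frac{(a_i)_k}{k!},\qquad
H_k=\sum_{i=1}^n\sum_{j=0}^{k-1}\Bigl(\frac1{a_i+j}-\frac1{1+j}\Bigr),
\]
where $(a)_k=a(a+1)\cdots(a+k-1)$, and let
\[
F(x)=\sum_{k\ge0}c_kx^k,\qquad G(x)=\sum_{k\ge1}H_kc_kx^k .
\]
For $n\ge2$, the functions $F$ and $F\log x+G$ solve a hypergeometric equation of
order $n$ with maximally unipotent monodromy at $0$. The \emph{canonical
coordinate} is
\begin{equation}\label{e:Q}
Q(x)=xe^{g(x)}=\sum_{k\ge0}Q_kx^{k+1},\qquad g(x)=\frac{G(x)}{F(x)}=\sum_{k\ge1}g_kx^k,
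\end{equation}
and its compositional inverse is the \emph{mirror map}.

In mirror symmetry the parameters come from a tuple $\bN=(N_1,\dots,N_l)$ of
integers $N_j\ge2$, by listing for each $j$ the reduced fractions in $(0,1)$ with
denominator $N_j$. Thus $n=\sum_j\varphi(N_j)$, with $\varphi$ Euler's function.
One sets
\[
q_\bN(z)=\frac{Q(Cz)}{C},\qquad
C=\prod_{j}N_j^{\varphi(N_j)}\prod_{p\mid N_j}p^{\varphi(N_j)/(p-1)},
\]
and writes $z_\bN(q)$ for the inverse. The quintic threefold of \cite{CdOGP}
corresponds to $\bN=(5)$.

Krattenthaler and Rivoal proved that the coefficients of $q_\bN$ are integers
\cite{KR10} and that they are positive \cite[Thm.~1.1]{KR}. From computer
experiments they arrived at the following finer statements, which are Conjectures
1.9 and 1.8 of \cite{KR}.
\begin{itemize}
\item[(A)] For every $\bN$ and all $d>j\ge1$, the coefficient of $z^d$ in
$(Cz-1)^jq_\bN(z)$ is positive.
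\item[(B)] If $n\le3$, the coefficients of $z_\bN$ alternate in sign. If $n=4$,
those of $q$ and $q^3$ are positive and those of $q^2,q^4,q^5,\dots$ are negative.
If $n\ge5$, those of $q^2,q^3,\dots$ are all negative.
\end{itemize}
Their proof of positivity, like the one in \cite{DRR} for other parameters, rests
on Kaluza's lemma and the log-convexity of $(c_k)$. Statement (A) concerns
differences of every order, and says in particular that $(Q_k)$ is completely
monotone.

Our starting point is the idea of Liu and Pego \cite{LP} that such a property can
be proved by controlling the argument of a generating function in
$\HH=\{\im x>0\}$. A \emph{Pick function} is analytic in $\HH$ with nonnegative
imaginary part. We write $P(-\infty,1)$ for the Pick functions that extend
analytically across $(-\infty,1)$ with real values there.

\begin{crit}[{\cite[Thm.~1]{LP}; see also \cite{RSS}}]
For a real power series $f$, the following are equivalent: its coefficients are
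the moments of a finite positive measure on $[0,1]$; $f$ is in $P(-\infty,1)$ and
is nonnegative on $(-\infty,1)$; $xf(x)$ is in $P(-\infty,1)$.
\end{crit}

\begin{thm}\label{t:pick}
Let $n\ge1$ and $a_1,\dots,a_n\in(0,1)$. Then $Q\in P(-\infty,1)$, and there is a
probability measure $\chi$ on $[0,1]$, with $\chi(0,1)>0$, such that
\[
Q_k=\int_0^1s^k\,d\chi(s),\qquad k=0,1,\dots.
\]
\end{thm}

\begin{cor}\label{c:A}
Conjecture {\rm(A)} is true.
\end{cor}

Indeed, the coefficient in (A) equals $C^{d-1}\int s^{d-1-j}(1-s)^j\,d\chi(s)$.

Theorem~\ref{t:pick} is proved in section 2, and section 3 records two direct
consequences. In section 4 we use the theorem, and the representation behind it,
to prove (B) whenever $n\ge8$. In section 5 we prove (B) for $n\le3$ by a separate
argument that depends on modularity. This settles (B) for all $\bN$ except the
$108$ unordered tuples with $4\le n\le7$. For those, which include the quintic, we
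do not prove (B).

\section{The Pick property}

Let $B_1,\dots,B_n$ be independent, with $B_i$ having the beta distribution with
parameters $(a_i,1-a_i)$. Put $V=B_1\cdots B_n$, $L=-\log V$ and $\mu=\E L$. Then
\[
c(s):=\E V^s=\prod_{i=1}^n\frac{\Gamma(a_i+s)}{\Gamma(a_i)\Gamma(1+s)},\qquad
c_k=c(k),\qquad H_k=\mu+\frac{c'(k)}{c(k)} .
\]
Hence
\[
F(x)=\E\frac1{1-xV},\qquad G(x)=\E\frac{\mu-L}{1-xV},
\]
and both are analytic in $\C\setminus[1,\infty)$. For $x\notin(-\infty,0]$ define
\begin{equation}\label{e:S}
S(x)=\E\,\frac{\Log(xV)}{xV-1}=\int_0^\infty\frac{F(-r)}{x+r}\,dr .
\end{equation}
The second equality comes from integrating $1/((1+rV)(x+r))$ in $r$. Wherever
$F\ne0$ in $\HH\cup(0,1)$, we have
\begin{equation}\label{e:logQ}
\Log x+g(x)=\mu-\frac{S(x)}{F(x)}.
\end{equation}
We must show that the imaginary part of this function lies between $0$ and $\pi$.
For that we need a multiplicative representation of $F$.

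\begin{lem}\label{l:rho}
There is a nonzero positive measure $\rho$ on $(0,1]$, of mass at most
$\min_ia_i$, such that
\begin{equation}\label{e:rho}
F(x)=\exp\Bigl(-\int\Log(1-sx)\,d\rho(s)\Bigr),\qquad x\in\C\setminus[1,\infty).
\end{equation}
\end{lem}

\begin{proof}
Suppose $f$ has the form \eqref{e:rho} with a measure of mass at most $1$. Let $B$
be beta distributed with parameters $(a,1-a)$, and put $\Phi(x)=\E f(xB)$. We show
that $\Phi$ has the same form with mass at most $a$. The lemma follows by starting
from $f(x)=1/(1-x)$ and treating the smallest $a_i$ last. We use twice the
standard fact that a Pick function $K$ with $|K(z)|\le M/\im z$ equals
$\int_\R d\sigma(b)/(b-z)$ for a positive measure $\sigma$ of mass at most $M$
\cite{Donoghue}.

1. \textit{A representation of $f(z)/f(x)$.} Fix $x\in\HH$, and let $z\in\HH$,
$z\ne x$. The map $\beta\mapsto(\beta-x)/(\beta-z)$ takes the closed lower half
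plane, with $\infty$, onto a closed disc $D$ that omits $0$. The logarithm of such
a disc is convex, since $\Log(1+\zeta)$ maps each disc $|\zeta|\le r<1$ onto a
convex set. Now $f(z)/f(x)$ is a weighted geometric mean of the points
$(1-sx)/(1-sz)\in D$, any missing mass being placed at $s=0$. So $f(z)/f(x)\in D$,
which means that
\[
K(z):=\frac{f(z)/f(x)-1}{z-x}=\frac1{\beta-z}
\]
for some $\beta$ with $\im\beta\le0$ or $\beta=\infty$. Thus $K$ is a Pick function
with $|K(z)|\le1/\im z$. Its measure has a bounded density near $b=0$, because $K$
is analytic at $0$. Putting $s=1/b$, we obtain a probability measure $\sigma$ on
$\R$ such that
\begin{equation}\label{e:sub}
f(z)=f(x)\int_\R\frac{1-sx}{1-sz}\,d\sigma(s),\qquad z\in\HH,
\end{equation}
and $\sigma$ has a density of size $O(s^{-2})$ near infinity.

2. \textit{Averaging.} We have $\E(1-\zeta B)^{-1}=(1-\zeta)^{-a}$. Put $z=xB$ in
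\eqref{e:sub} and in its $z$-derivative. The decay of $\sigma$ allows us to use
Fubini's theorem, and we get
\[
\Phi(x)=f(x)\int(1-sx)^{1-a}d\sigma(s),\qquad
\Phi'(x)=af(x)\int s(1-sx)^{-a}d\sigma(s).
\]
So for $w\in\HH$,
\begin{equation}\label{e:polar}
a\Phi(x)+(x-w)\Phi'(x)=af(x)\int(1-sw)(1-sx)^{-a}\,d\sigma(s).
\end{equation}
The argument of the integrand is
\[
(1-a)\Arg(1-sw)+a\bigl[\Arg(1-sw)-\Arg(1-sx)\bigr].
\]
As $s$ runs over $\R$, the point $1-sw$ stays on a line that misses $0$, and
$(1-sw)/(1-sx)$ stays in a closed disc that omits $0$. The displayed argument thus
stays in an interval of length less than $\pi$. Hence \eqref{e:polar} is nonzero.

3. \textit{Conclusion.} Taking $w=x$ gives $\Phi(x)\ne0$. If $\Phi'(x)\ne0$, the
value of $w$ that makes the left side of \eqref{e:polar} vanish has $\im w\le0$,
and $\Phi'(x)/\Phi(x)=a/(w-x)$. So $\Phi'/\Phi$ is a Pick function bounded by
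$a/\im x$. Its measure is carried by $[1,\infty)$, as $\Phi$ is analytic and
positive on $(-\infty,1)$. Integration from $\Phi(0)=1$ gives the required form.
\end{proof}

\begin{lem}\label{l:strip}
For $x\in\HH$ we have $0<\im\bigl(-S(x)/F(x)\bigr)\le\pi$.
\end{lem}

\begin{proof}
Let $\psi=\pi-\Arg x$. For $s>0$ we have $0<-\Arg(1-sx)<\psi$. By
Lemma~\ref{l:rho}, then, $\Arg F(x)=\lambda\psi$ with $0<\lambda<1$.

Fix $r>0$. As $s$ runs over $[0,\infty]$, the point $\zeta=(1-sx)/(1+sr)$ runs over
the segment from $1$ to $-x/r$, and $-\Arg\zeta$ goes from $0$ to $\psi$. Along a
line that misses the origin, $\log|\zeta|$ is a convex function of $\Arg\zeta$.
Therefore
\[
\log\Bigl|\frac{1-sx}{1+sr}\Bigr|\le\frac{-\Arg(1-sx)}{\psi}\,\log\frac{|x|}r .
\]
Integration against $\rho$ gives $F(-r)/|F(x)|\le(|x|/r)^\lambda$. By \eqref{e:S},
\[
\im\Bigl(-\frac{S(x)}{F(x)}\Bigr)
=\int_0^\infty\frac{F(-r)}{|F(x)|}\,\frac{\sin(\lambda\psi+\Arg(x+r))}{|x+r|}\,dr .
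\]
The sine is positive, since its argument lies between $0$ and $\psi+\Arg x=\pi$.
So the integral is positive, and it is at most
\[
-\im\Bigl(|x|^\lambda e^{-i\lambda\psi}\int_0^\infty\frac{r^{-\lambda}\,dr}{x+r}\Bigr)
=-\im\frac{\pi e^{-i\pi\lambda}}{\sin\pi\lambda}=\pi .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pick}]
By Lemma~\ref{l:rho}, $F$ has no zeros in $\C\setminus[1,\infty)$. So $Q$ is
analytic there, and real on $(-\infty,1)$. By \eqref{e:logQ} and
Lemma~\ref{l:strip} it is a Pick function. The Pick criterion provides $\chi$,
with mass $Q_0=1$.

Since $S/F>0$ on $(0,1)$, we have $Q<e^\mu$ there, and so $\chi\{1\}=0$. Also
$Q_1=H_1c_1>0$. Hence $\chi(0,1)>0$.
\end{proof}

\begin{remark}
Lemma~\ref{l:rho} is essentially known. It says that $xF(x)$ is universally
starlike in the sense of \cite{RSS}, and that class is closed under Hadamard
products \cite{RS}. The proof given here adapts Ruscheweyh's duality method
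\cite{Rusch}, and the use of geometric means in a disc goes back to Walsh. The new
step is Lemma~\ref{l:strip}, which compares $F$ with a pure power having the same
argument at $x$.
\end{remark}

\section{Consequences}

\subsection{The logarithm}
By the Pick criterion, $e^{g}=Q(x)/x$ is a Pick function. Hence
\begin{equation}\label{e:img}
0\le\im g\le\pi\quad\text{in }\HH .
\end{equation}
As $g(0)=0$, the criterion applies again and gives the following.

\begin{cor}\label{c:g}
The sequence $g_1,g_2,\dots$ is completely monotone. In particular it is
nonnegative and log-convex.
\end{cor}

\subsection{Powers}
\begin{cor}
Let $r>0$. The coefficients of $(q_\bN(z)/z)^r$ are the moments of a probability
measure on $[0,C]$ if and only if $r\le1$.
\end{cor}

\begin{proof}
If $r\le1$, then $e^{rg}$ is a Pick function by \eqref{e:img}, and it is positive
on $(-\infty,1)$. Conversely, a moment representation gives
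$e^{rg(x)}\ge1/(1+|x|)$ for $x<0$. But $Q$ has a finite limit at $-\infty$
\cite[Thm.~1.3]{KR}, so $e^{rg(x)}=O(|x|^{-r})$. Thus $r\le1$.
\end{proof}

\section{Mirror maps of high order}

Call the parameters \emph{symmetric} if the multiset $\{a_1,\dots,a_n\}$ is
invariant under $a\mapsto1-a$. This holds for every $\bN$. Let $z_d$ be the $d$th
Taylor coefficient of the inverse of $Q$, so that
$z_\bN(q)=\sum_dC^{d-1}z_dq^d$.

\begin{thm}\label{t:neg}
If the parameters are symmetric and $n\ge8$, then $z_d<0$ for every $d\ge2$.
\end{thm}

We assume these hypotheses throughout the section, and write $d=k+1$ and $m=n/2$.
Lagrange inversion gives
\begin{equation}\label{e:lag}
z_d=\frac1d\,[x^{k}]\,e^{-dg(x)} .
\end{equation}
For small $d$ we expand the exponential. For large $d$ we move the contour in
Cauchy's formula onto the cut $[1,\infty)$, as Haagerup \cite{Haagerup} did to
find the signs of another inverse series. The estimates must be uniform in $d$,
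$n$ and the parameters.

\subsection{Comparison with equal parameters}
When all $a_i=\frac12$ we have $c(s)=b(s)^n$ and $\mu=\mu_0$, where
\[
b(s)=\frac{\Gamma(s+\frac12)}{\sqrt\pi\,\Gamma(s+1)},\qquad\mu_0=n\log4 .
\]
We use Watson's inequalities \cite{Watson},
\begin{equation}\label{e:watson}
\pi(s+\tfrac14)\le b(s)^{-2}\le\pi(s+\tfrac12),\qquad s\ge0 .
\end{equation}
The numerical bounds for infinite series below come from the values
$b_j=b(j)=\frac12,\frac38,\frac5{16},\frac{35}{128}$ for $j=1,\dots,4$, and from
$b_j^2\le1/(\pi j)$ for $j\ge5$.

\begin{lem}\label{l:comp}
We have $\mu\ge\mu_0$, and $0\le\mu-H_k\le m/k$ for $k\ge1$. For $1\le s\le s'$,
\begin{gather}
\Bigl(\frac s{s'}\Bigr)^m\le\frac{c(s')}{c(s)}\le\Bigl(\frac{b(s')}{b(s)}\Bigr)^n,\label{e:ratio}\\
\mu\,c(s)\le\mu_0\,b(s)^n,\qquad
\mu\,\frac{c(s)c(s')}{c(s+s')}\le\mu_0\Bigl(\frac{b(s)b(s')}{b(s+s')}\Bigr)^n.\label{e:absorb}
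\end{gather}
\end{lem}

\begin{proof}
The integral formula for the digamma function gives
\begin{equation}\label{e:levy}
-\log c(s)=\int_0^\infty(1-e^{-st})\,\omega(t)\frac{dt}t,\qquad
\omega(t)=\sum_{i=1}^n\frac{e^{-a_it}-e^{-t}}{1-e^{-t}} .
\end{equation}
Since $2e^{-t/2}\le e^{-at}+e^{-(1-a)t}\le1+e^{-t}$, symmetry yields
\begin{equation}\label{e:omega}
me^{-t/2}\le\omega_0(t)\le\omega(t)\le m,
\end{equation}
where $\omega_0(t)=n/(1+e^{t/2})$ belongs to the case $a_i\equiv\frac12$. This
gives \eqref{e:ratio}. It also gives the first two claims, because
$\mu=\int\omega\,dt$ and $\mu-H_k=\int e^{-kt}\omega\,dt$.

For $s,s'\ge1$, both $1-e^{-st}$ and $(1-e^{-st})(1-e^{-s't})$ are at least
$(1-e^{-t})^2$. So \eqref{e:absorb} follows from \eqref{e:levy} once we show that
\[
\mu\le\mu_0e^{\Delta},\qquad
\Delta=\int_0^\infty(1-e^{-t})^2(\omega-\omega_0)\frac{dt}t
=\log\Bigl(\frac{c_2}{c_1^2}\Bigl(\frac23\Bigr)^n\Bigr).
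\]
Group the parameters into pairs $\{a,1-a\}$, with one $\frac12$ left over if $n$
is odd. For a pair put $A=a(1-a)$ and $\delta=1/A-4\ge0$. The pair contributes the
factor $1+\frac29\delta$ to $e^\Delta$. To $\mu-\mu_0$ it contributes
\[
\sum_{j\ge0}\Bigl(\frac{2j+1}{j^2+j+A}-\frac{2j+1}{j^2+j+\frac14}\Bigr)
\le\delta+(\tfrac14-A)\sum_{j\ge1}\frac{2j+1}{j^2(j+1)^2}\le2\delta .
\]
As $\mu_0>9$, we get $\mu\le\mu_0(1+\frac29\sum\delta)\le\mu_0e^\Delta$.
\end{proof}

In particular $c_1\le2^{-8}$ and $c_j\le(2b_j)^8c_1$, whence
\begin{equation}\label{e:sums}
F(1)-1\le1.15\,c_1,\qquad F'(1)\le1.4\,c_1,\qquad\sum_{j\ge1}c_j/j\le1.07\,c_1 .
\end{equation}
Put $\sigma_k=\sum_{j=1}^{k-1}c_jc_{k-j}/c_k$. Compare coefficients in $G=gF$.
Since $g_j\ge0$ and $H_j$ increases with $j$, we obtain
\begin{equation}\label{e:gk}
(1-\sigma_k)H_kc_k\le g_k\le H_kc_k\le\mu c_k .
\end{equation}
Thus $g(1)$ is finite, and we may set $h=g-g(1)$.

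\begin{lem}\label{l:coef}
For $k\ge8$,
\[
g_k\ge0.93\,\mu c_k\qquad\text{and}\qquad\tfrac d2\,[x^k]h^2\le\tfrac34\,g_k .
\]
\end{lem}

\begin{proof}
For $j\le k/2$, \eqref{e:ratio} gives $c_{k-j}/c_k\le(1-j/k)^{-m}\le2^{nj/k}$.
Therefore
\[
\sigma_k\le2\sum_{j\ge1}\bigl(b_j\,2^{\min(j/8,\,1/2)}\bigr)^8<0.023 .
\]
Also $m\le0.361\mu$, so $H_k\ge0.954\mu$. The first claim now follows from
\eqref{e:gk}.

Let $J=\lfloor k/2\rfloor$. By \eqref{e:gk}, $g_{k-J}/g_k\le2^{nJ/k}/0.977$. By
log-convexity (Corollary~\ref{c:g}) and $k/(2J)\le9/8$,
\[
g_{k-j}/g_k\le(g_{k-J}/g_k)^{j/J}\le K^{2j/k},\qquad j\le J,\quad K=1.03\cdot2^m .
\]
Now $\frac12[x^k]h^2\le\sum_{j\le J}g_j(g_{k-j}-g_k)$, and $k(K^{2j/k}-1)$
decreases with $k$. Writing $k_j=\max(8,2j)$ and using $g_j\le\mu_0b_j^n$, we find
\[
\frac{d\,[x^k]h^2}{2g_k}\le\frac98\,\mu_0\sum_{j\ge1}b_j^n\,k_j\bigl(K^{2j/k_j}-1\bigr).
\]
For $n=8$ the sum is less than $0.059$ and $\mu_0<11.1$, so the right side is less
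than $\frac34$. Raising $n$ by one multiplies $\mu_0b_j^n$ by at most $\frac9{16}$
and the last factor by less than $\frac32$. So the bound holds for all $n\ge8$.
\end{proof}

\subsection{Bounds up to the cut}
Let $p$ be the density of $L$. For $s\ge0$, the density $e^{-sy}p(y)/c(s)$ is
infinitely divisible with L\'evy density $e^{-st}\omega(t)/t$, by \eqref{e:levy}.
By \eqref{e:omega} and $m\ge4$, it is the convolution of a probability measure
with the gamma density of shape $4$ and rate $s+\frac12$. Its $L^2$ norm is
therefore at most that of the gamma density, which means that
\begin{equation}\label{e:L2}
\int_0^\infty e^{-2sy}p(y)^2\,dy\le\tfrac5{32}\,(s+\tfrac12)\,c(s)^2 .
\end{equation}
It also follows that $p\in C^1(\R)$. By the Plemelj formulas, $F$ extends
continuously to $\overline\HH$, with $\im F(e^y)=\pi p(y)$. Values on the cut will
always mean limits from $\HH$.

The measure $\rho$ of Lemma~\ref{l:rho} now has mass at most $\frac12$. Hence on
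$\overline\HH$,
\begin{equation}\label{e:Flow}
0\le\Arg F(x)\le\tfrac\pi2,\qquad|F(x)|\ge F(-|x|)\ge(1+|x|)^{-1/2}.
\end{equation}
With $W=L-\Log x$, formula \eqref{e:S} reads
\begin{equation}\label{e:SW}
S(x)=\E\frac{W}{1-e^{-W}}=\E\Bigl(\frac W2+\frac W2\coth\frac W2\Bigr).
\end{equation}
So $S(x)=O(\log|x|)$ at infinity. Thus $g$ is continuous on $\overline\HH$, and
$g(x)=O(|x|)$ at infinity. Set
\[
\varepsilon=\mu c_1,\qquad X=0.35/\varepsilon,\qquad Y=\log X .
\]
By \eqref{e:absorb}, $\varepsilon\le2^{-n}n\log4$. Consequently
\begin{equation}\label{e:X}
\varepsilon<0.0434,\qquad X\ge8\,(16/9)^{n-8},\qquad c_1X<0.0316 .
\end{equation}

\begin{lem}\label{l:cut}
\begin{itemize}
\item[(i)] For $0\le y\le Y$, $-\re h(e^y)\le y/8$ and
$\im h(e^y)\le1.03\,\pi\mu\,p(y)$.
\item[(ii)] For $|x|=X$, $-\re h(x)\le0.56$.
\item[(iii)] For $y\ge0$, $-\re h(e^y)\le y+1.7$.
\end{itemize}
\end{lem}

\begin{proof}
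Let $x\in\overline\HH$ and $|x|=r=e^y\ge1$. If $\zeta=\alpha+i\beta$ with
$|\beta|\le\pi/2$, then
\[
\re(\zeta\coth\zeta)=\frac{\alpha\sinh2\alpha+\beta\sin2\beta}{(\cosh2\alpha-1)+(1-\cos2\beta)}
\le\alpha\coth\alpha,
\]
because the fraction is a weighted mean of $\alpha\coth\alpha\ge1$ and
$\beta\cot\beta\le1$. By \eqref{e:SW}, $\re S(x)\le S(r)$. Also $\im S(x)\le0$ by
\eqref{e:S}. With \eqref{e:Flow} this gives $\re(S/F)\le S(r)/|F(x)|$. By
\eqref{e:logQ}, then,
\begin{equation}\label{e:reh}
-\re h(x)\le y+\frac{S(r)}{|F(x)|}-\frac{S(1)}{F(1)} .
\end{equation}
Note that $S(r)\le S(1)$ and $S(1)/F(1)=\mu-g(1)\le\mu$.

Next write $S(r)=\mu-y+R(r)$, where $R(r)=r\,\E[VW/(1-e^{-W})]$ and $W=L-y$. Since
$W/(1-e^{-W})$ increases with $W$, we have $R(r)\le rR(1)$. By \eqref{e:sums},
\[
R(1)=\sum_{j\ge1}(\mu-H_j)c_j\le1.07\,mc_1\le0.39\,\varepsilon .
\]
Hence, if $\ell\ge0$ satisfies $|F(x)|\ge e^{-\ell}F(1)$, then \eqref{e:reh} gives
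\begin{equation}\label{e:reh2}
-\re h(x)\le1.15\,c_1y+0.39\,\varepsilon(r-1)+\mu(e^\ell-1).
\end{equation}

(i) For $w\ge0$ we have $\log|1-w|\le0.28\,w$. By \eqref{e:rho} and monotone
convergence,
\[
\log\frac{F(1)}{|F(r)|}=\int\log\Bigl|1-\frac{s(r-1)}{1-s}\Bigr|\,d\rho(s)
\le0.28\,(r-1)\frac{F'(1)}{F(1)} .
\]
So we may take $\ell=0.4\,c_1(r-1)$, which is less than $0.013$ for $r\le X$. Then
\eqref{e:reh2} is at most $0.0045\,y+0.8\,\varepsilon(e^y-1)$. By convexity,
\[
\varepsilon(e^y-1)\le\frac{0.35-\varepsilon}{\log(0.35/\varepsilon)}\,y\le0.147\,y,
\]
since the fraction increases with $\varepsilon$. This proves the first bound. For
the second,
\[
\im h(r)=\frac{\pi S(r)p(y)}{|F(r)|^2}\le\pi\mu e^{2\ell}p(y).
\]

(ii) As $\int s\,d\rho=c_1$, we have $F(-r)\ge e^{-c_1r}$. So we may take
$\ell=c_1(X+1.15)<0.037$. Using $Y\le X/e$, the three terms of \eqref{e:reh2} are
at most $0.014$, $0.137$ and $0.409$.

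(iii) By \eqref{e:S},
\[
\frac{S(r)}{F(-r)}=\int_0^\infty\frac{F(-rt)}{F(-r)}\,\frac{dt}{1+t}.
\]
By \eqref{e:rho}, $F(-rt)/F(-r)$ decreases with $r$ if $t\ge1$, and is at most
$t^{-1/2}$ if $t\le1$. So the integral is at most $S(1)/F(-1)+\pi/2$. Finally
\[
\frac{S(1)}{F(-1)}-\frac{S(1)}{F(1)}\le\mu(e^{2.15c_1}-1)<0.1,
\]
and (iii) follows from \eqref{e:reh} and \eqref{e:Flow}.
\end{proof}

\subsection{Signs of the coefficients}

\begin{proof}[Proof of Theorem~\ref{t:neg}]
We have $z_2=-g_1<0$. The other degrees fall into two cases.

1. \textit{The case $2\le k\le7$.} Put $\gamma_r=[x^k]g^r\ge0$. By \eqref{e:lag},
\begin{equation}\label{e:alt}
-z_d=\sum_{r\ge1}\frac{(-d)^{r-1}}{r!}\,\gamma_r .
\end{equation}
For $0<j<k$, the numbers $b_jb_{k-j}/b_k=\binom kj^2/\binom{2k}{2j}$ are at most
$\frac23$. The sum $s_k$ of their eighth powers is bounded as follows.
\[
\begin{array}{c|cccccc}
k&2&3&4&5&6&7\\\hline
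s_k<&0.040&0.034&0.028&0.024&0.021&0.019
\end{array}
\]
By \eqref{e:absorb}, $\sigma_k\le s_k$ and $\mu\sigma_k\le11.1\,s_k$ for every
$n\ge8$. By \eqref{e:gk},
\[
\frac{[x^k]g^2}{g_k}\le\frac{\mu\sigma_k}{1-\sigma_k}\le11.6\,s_k
<\min\Bigl(\frac12,\frac2d\Bigr).
\]
So the first two terms of \eqref{e:alt} have a positive sum. Moreover $g^2\le g/2$
coefficientwise up to degree $7$, whence $\gamma_{r+1}\le\gamma_r/2$. As $d\le8$,
the terms with indices $r$ and $r+1$ have a nonnegative sum for each odd $r\ge3$.
Thus $z_d<0$.

2. \textit{The case $k\ge8$.} By \eqref{e:lag}, it suffices to show that
$[x^k]e^{-dh}<0$. Write $d\,h(e^y)=u+iv$, so that $0\le v\le\pi d$ by
\eqref{e:img}. Cauchy's formula on the slit plane, applied to $h$ and $h^2$, gives
\[
\frac1\pi\int_0^\infty v\,e^{-ky}dy=dg_k,\qquad
\frac1\pi\int_0^\infty uv\,e^{-ky}dy=\frac{d^2}2[x^k]h^2 .
\]
By Lemma~\ref{l:coef},
\begin{equation}\label{e:main}
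\frac1\pi\int_0^\infty(\tfrac74-u)\,v\,e^{-ky}dy\ge dg_k .
\end{equation}
Cauchy's formula on the slit disc $|x|<X$, with Lemma~\ref{l:cut}(ii), gives
\[
-[x^k]e^{-dh}\ge\frac1\pi\int_0^Ye^{-u}\sin v\,e^{-ky}dy-X^{-k}e^{0.56d}.
\]
For $v\ge0$ we have $\sin v\ge v-v^2/\pi$, and by convexity
$e^{-u}\ge e^{-3/4}(\frac74-u)$. Therefore
\[
e^{-u}\sin v\ge e^{-3/4}(\tfrac74-u)\,v-e^{-u}v^2/\pi .
\]
We use \eqref{e:main}, and bound the part of that integral beyond $Y$ by
Lemma~\ref{l:cut}(iii). The result is
\begin{equation}\label{e:final}
-[x^k]e^{-dh}\ge e^{-3/4}dg_k-E_1-E_2-E_3,
\end{equation}
where
\begin{gather*}
E_1=\frac1{\pi^2}\int_0^Ye^{-u}v^2e^{-ky}dy,\qquad E_2=X^{-k}e^{0.56d},\\
E_3=d\int_Y^\infty\bigl(1+d(y+1.7)\bigr)e^{-ky}dy\le\frac{d^2}kX^{-k}(Y+2).
\end{gather*}

To bound $E_1$, put $s=(7k-1)/16$, so that $2s=k-d/8$ and $k/(2s)\le\frac{64}{55}$.
Lemma~\ref{l:cut}(i) and \eqref{e:L2} give
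\[
E_1\le(1.03\,d\mu)^2\,\tfrac5{32}(s+\tfrac12)\,c(s)^2 .
\]
By \eqref{e:absorb}, \eqref{e:watson} and \eqref{e:ratio},
\[
\mu\,\frac{c(s)^2}{c(2s)}\le\mu_0\Bigl(\frac2{\pi(s+\frac14)}\Bigr)^m,\qquad
\frac{c(2s)}{c_k}\le\Bigl(\frac{64}{55}\Bigr)^m .
\]
Since $g_k\ge0.93\mu c_k$, it follows that
\[
\frac{E_1}{dg_k}\le0.179\,\mu_0\,d\,(s+\tfrac12)\Bigl(\frac{0.741}{s+\frac14}\Bigr)^m<0.12 .
\]
Here the middle expression decreases in $n$ and in $k$, and we have evaluated it
at $n=k=8$.

For the other two terms, \eqref{e:ratio} gives
$g_k\ge0.93\,\varepsilon k^{-m}\ge0.32\,k^{-m}/X$. By \eqref{e:X} we have
$(X/8)^{k-2}\ge k^{m-4}$, so that $X^{1-k}k^m\le8^{1-k}k^4\,(8/X)$. Also
$(8/X)(Y+2)\le2+\log8$. Hence
\[
\frac{E_2}{dg_k}\le\frac{8^{1-k}k^4e^{0.56d}}{0.32\,d}<0.11,\qquad
\frac{E_3}{dg_k}\le\frac98\cdot\frac{8^{1-k}k^4(2+\log8)}{0.32}<0.03,
\]
both bounds being largest at $k=8$. As $e^{-3/4}>0.47>0.12+0.11+0.03$, the right
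side of \eqref{e:final} is positive.
\end{proof}

\section{Modular mirror maps}

There are nine tuples with $n\le3$. For $\bN=(2)$ one has $z_\bN=q/(1+q)^2$. For
$(2,2)$ and $(2,2,2)$, the alternation of signs is read off from explicit formulas
in \cite{KR}. For $(2,6)$, where $z_\bN=1/j$, it is a theorem of Asai, Kaneko and
Ninomiya \cite{AKN}. For the other five tuples it is obtained in \cite{KR} only in
sufficiently large degree.

\begin{thm}\label{t:alt}
If $n\le3$, then for every $d\ge1$ the coefficient of $q^d$ in $z_\bN$ has the
sign $(-1)^{d-1}$.
\end{thm}

\begin{proof}
1. \textit{The cases $\bN=(3),(4),(6)$.} The parameters are $a$ and $1-a$, with
\[
(a,C,\ell)=(\tfrac13,27,3),\quad(\tfrac14,64,2),\quad(\tfrac16,432,1),
\]
where $\ell$ denotes the level. Let $x(q)=Cz_\bN(q)$. We quote from Ramanujan's
theories of signatures $3$, $4$ and $6$ \cite{BBG} the identity
\[
F(x(q))^4=\frac{\mathcal E(q)+\ell^2\mathcal E(q^\ell)}{1+\ell^2},\qquad
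\mathcal E(q)=1+240\sum_{j\ge1}\frac{j^3q^j}{1-q^j}.
\]
Write this series as $1+\sum e_kq^k$. Since $\sum_{j\mid k}j^3\le\zeta(3)k^3$, we
have $0\le e_k\le\kappa k^3$, with $\kappa=38.5$, $87$ and $289$ in the three
cases.

Let a prime denote $q\,d/dq$, and put
\[
\xi(q)=-x(-q),\qquad f=F(-\xi),\qquad P=\xi(1+\xi)f^4,\qquad M=P'/P .
\]
We must show that $\xi$ has positive coefficients. The hypergeometric equation is
$(x(1-x)F_x)_x=a(1-a)F$. Its Wronskian gives $\xi'=\xi(1+\xi)f^2$, and the
equation itself becomes $w'=w^2-a(1-a)P$ for $w=f'/f$. With $T=(1+2\xi)f^2$ we
have
\[
M=T+4w,\qquad T'=2P+2wT,\qquad T^2=f^4+4P .
\]
Together these yield
\[
M'=\tfrac14M^2+(1-2a)^2P-\tfrac14f^4 .
\]
Write $M=1+\sum M_kq^k$, so that
$P=\sum P_kq^k=Cq\exp\bigl(\sum M_kq^k/k\bigr)$. Then
\begin{equation}\label{e:rec}
(k-\tfrac12)M_k=\tfrac14\sum_{i=1}^{k-1}M_iM_{k-i}+(1-2a)^2P_k-\tfrac14(-1)^ke_k .
\end{equation}
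In particular $M_1=18$, $56$ and $504$ in the three cases.

We claim that $M_k\ge kM_1$ for all $k$. If this holds for the smaller indices,
then $P_k\ge0$, and by \eqref{e:rec} it suffices that
\[
\tfrac1{24}M_1^2(k^3-k)-\tfrac14\kappa k^3\ge M_1k(k-\tfrac12).
\]
This is true for all $k\ge2$ when $a=\frac14$ or $\frac16$, and for $k\ge5$ when
$a=\frac13$. In the last case \eqref{e:rec} gives $M_2=54$, $M_3=510$ and
$M_4=2790$. This proves the claim.

It follows that $\sqrt P$ is $q^{1/2}$ times a power series with positive
coefficients. The same is true of $\eta=\operatorname{arsinh}\sqrt\xi$, because
$\eta'=\frac12\sqrt P$. Hence $\xi=\sinh^2\eta$ has positive coefficients.

2. \textit{The cases $\bN=(2,N)$ with $N=3,4,6$.} Keep the notation of step 1 for
the tuple $(N)$. By Clausen's identity, the equation with parameters
$a,\frac12,1-a$, in the variable $4x(1-x)$, is the symmetric square of the
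equation with parameters $a,1-a$. The two canonical coordinates are therefore
proportional, and the normalization gives $z_{(2,N)}=z_{(N)}(1-Cz_{(N)})$. Thus
$-z_{(2,N)}(-q)=\xi(1+\xi)/C$, which has positive coefficients.

The remaining three tuples were discussed before the theorem.
\end{proof}

\end{document}
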